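# Exact resonances and finite-time detailed balance for accelerated detectors in superposed spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniformly accelerated detector in a superposition of two flat cylinders has been found numerically to resonate at rational ratios of the circumferences and to approach detailed balance at long times. We solve this problem analytically for arbitrary cylinders and tori. The interference term is a sum over the Kaluza–Klein modes shared by the two branches. For cylinders it is discontinuous at every rational ratio, and the finite peak widths reported earlier come from truncating the image sums. Such discontinuities are forced in every Poincaré-covariant way of relating the branches. For tori, interference can remain visible at large acceleration exactly when the two have a common finite cover, for which a rational area ratio is necessary but not sufficient. Detailed balance holds exactly at every interaction time after an explicit shift of the energy gap. We also obtain the resonances of a (3+1)-dimensional toroidal black hole in a superposition of masses. They occur when the ratio of horizon areas is the square of a rational number.

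## I. Introduction

If gravity is quantum mechanical, distinct geometries should admit coherent superpositions. One way to study them without a complete theory is to let a quantum control select the geometry and to compute what an Unruh–DeWitt (UDW) detector [1] records when the control is measured in a superposition basis [2].

Foo, Arabaci, Zych and Mann applied this method to a BTZ black hole in a superposition of masses [3]. They found peaks at rational ratios of the horizon radii and related them to Bekenstein's area quantization [4]. For a static detector in superposed flat cylinders, they isolated the terms in which images of the two branches coincide and reported discontinuous peaks [5].

Goel et al. [6] treated a uniformly accelerated detector. Their numerical results show that acceleration enhances the peaks and that detailed balance at the Unruh temperature emerges at long times. They traced the discontinuities plotted in Ref. [5] to unequal truncations. They then proposed that the peaks are continuous, with a width due to the finite observation time.

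Since then, Walleghem and Cepollaro [7] have explained the BTZ peaks analytically as a coherent enhancement of the image sum. The framework has been extended to entanglement harvesting [8] and cosmic strings [9], and the response on a single torus has been computed [10]. Gauvin and Mann [11], treating superposed shells, emphasize that the interference depends on a stipulated identification of the fields in the two branches.

Several questions remain. The interference term in Refs. [5, 6, 8] is a divergent double sum divided by a divergent normalization, and its limit is not evaluated there. It is unclear which of its features depend on the use of images. Reference [6] also proposes two compact directions as a test of area quantization, and names (3+1)-dimensional black holes as the eventual goal.

We address these questions here. We evaluate the limit, classify all covariant alternatives to the image sum, and determine when interference survives at large acceleration. We then prove a finite-time form of detailed balance and extend the resonance formula to toroidal black holes, wave packets and finite coupling.

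Section II describes the spacetimes and fields, and Sec. III the detector. Section IV gives the results and Sec. V discusses them. The longer proofs are in the appendices. We set $\hbar=c=k_B=1$.

## II. Spacetime and Fields

### A. Flat quotient spaces

Write a point of Minkowski spacetime as $(X,z)$, where $z\in\mathbb R^k$ with $k=1$ or $2$, and $X=(t,x,\dots)$ contains the other $d=4-k$ coordinates. Branch $D\in\{A,B\}$ is the quotient by a lattice $\Lambda_D\subset\mathbb R^k$ of cell volume $V_D$. A cylinder has $k=1$ and $\Lambda_D=l_D\mathbb Z$. A torus has $k=2$.

We consider a free real scalar field of mass $m$. For cylinders we allow $m\ge0$. For tori we take $m>0$, because a massless zero mode in 1+1 dimensions has no Poincaré-invariant vacuum.

A homomorphism $\eta_D:\Lambda_D\to\{\pm1\}$ fixes the boundary condition, with $\eta_D=1$ for an untwisted field. The allowed momenta and their Kaluza–Klein masses are

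$$
S_D=\{p\in\mathbb R^k: e^{ip\cdot u}=\eta_D(u)\ \text{ for all }u\in\Lambda_D\},\qquad \mu_p=\sqrt{m^2+p^2}. \tag{1}
$$

Let $W_\mu$ be the vacuum Wightman function of mass $\mu$ in $d$ dimensions. At $z=z'=0$, the vacuum of branch $D$ has the two-point function

$$
W_{DD}=\sum_\mu w_D(\mu)\,W_\mu(X-X'),\qquad w_D(\mu)=\frac{\#\{p\in S_D:\mu_p=\mu\}}{V_D}. \tag{2}
$$

### B. Image sums

Interference also involves the cross-correlator $W_{AB}=\langle0|\hat\psi_A\hat\psi_B|0\rangle$, so both fields must act on one Hilbert space. References [5, 6] achieve this by summing images of a Minkowski field $\hat\phi$. With the cutoff made explicit,

$$
\hat\psi_D^N(X,z)=\frac1{\sqrt{\mathcal N_D}}\sum_{u\in\Lambda_D\cap N\mathcal B_D}\eta_D(u)\,\hat\phi(X,z+u). \tag{3}
$$

Here $\mathcal B_D$ is a compact convex neighborhood of the origin and $\mathcal N_D$ is the number of terms. The limit $N\to\infty$ will depend on these windows only through their normalized overlap

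$$
\kappa=\frac{|\mathcal B_A\cap\mathcal B_B|}{\sqrt{|\mathcal B_A|\,|\mathcal B_B|}}\in(0,1]. \tag{4}
$$

Reference [6] keeps the same number of images in each branch, which corresponds to $\mathcal B_D=[-l_D,l_D]$. We call this the *standard cutoff*.

### C. Covariant prescriptions

To separate the effects of symmetry from those of Eq. (3), we define a *covariant prescription*. This is any pair of Hermitian fields $\hat\psi_A(X,0)$, $\hat\psi_B(X,0)$, given as tempered operator-valued distributions on a common Hilbert space, together with a unit vector $|0\rangle$, such that

1. $W_{AA}$ and $W_{BB}$ are given by Eq. (2), and
2. $W_{AB}(X,X')$ is invariant under the connected Poincaré group of the noncompact coordinates.

Both branches have this symmetry. No assumption is made about how their compact coordinates are related.

## III. Detector Probe

### A. Quantum-controlled Unruh–DeWitt model

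We use the model of Ref. [6]. The detector follows $t=a^{-1}\sinh a\tau$, $x=a^{-1}\cosh a\tau$, with all other coordinates zero. Its interaction Hamiltonian is

$$
\hat H(\tau)=\lambda\chi(\tau)\sum_{D}|D\rangle\langle D|\otimes\hat\psi_D(\tau)\otimes\left(e^{i\Omega\tau}|e\rangle\langle g|+\text{H.c.}\right),\qquad \chi(\tau)=e^{-\tau^2/2\sigma^2}. \tag{5}
$$

The initial state is $|+\rangle|0\rangle|g\rangle$, where $|\pm\rangle=(|A\rangle\pm|B\rangle)/\sqrt2$. Negative $\Omega$ describes deexcitation. To leading order, the joint probability of a transition and the control outcome $\pm$ is

$$
P_E^{(\pm)}=\frac{\lambda^2}{4}\left(P_A+P_B\pm2\,\mathrm{Re}\,L_{AB}\right), \tag{6}
$$

where $P_D=L_{DD}$ and

$$
L_{DD'}=\iint d\tau\,d\tau'\,\chi(\tau)\chi(\tau')\,e^{-i\Omega(\tau-\tau')}\,W_{DD'}(\tau,\tau'). \tag{7}
$$

We work at this order except in Result 6(b). The *visibility* of the interference is $\mathcal V=|L_{AB}|/\sqrt{P_AP_B}$.

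### B. Response to a single mode

Let $F(\omega,p)=\int ds\,e^{-i\omega s}W_{\mu_p}(s)$ be the transition rate due to one Kaluza–Klein mode, with $s=\tau-\tau'$. The corresponding finite-time response is

$$
G(p)=\sigma^2\int d\omega\,e^{-\sigma^2(\omega-\Omega)^2}F(\omega,p). \tag{8}
$$

It depends on $p$ only through $\mu_p$, and we also write it as $G_\mu$. Define

$$
\beta=\frac{2\pi}{a},\qquad \delta=\frac{\beta}{4\sigma^2},\qquad \rho(s)=\frac2a\cosh\frac{as}{2}.
$$

Appendix A shows that

$$
G(p)=\sqrt\pi\,\sigma\,e^{\sigma^2\delta^2-\beta\Omega/2}\int ds\,e^{-s^2/4\sigma^2}\cos[(\Omega-\delta)s]\;\Delta_d(\mu_p,\rho(s)). \tag{9}
$$

Here $\Delta_d$ is the Euclidean propagator, with $\Delta_2=K_0(\mu\rho)/2\pi$ and $\Delta_3=e^{-\mu\rho}/4\pi\rho$. The function $G$ is continuous, strictly positive, and $O(e^{-2|p|/a})$.

Fourier transforming the Minkowski Wightman function in $z$, the truncated fields (3) give

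$$
L^N_{AB}=\int\frac{d^kp}{(2\pi)^k}\,G(p)\,\Phi_A(p)\overline{\Phi_B(p)},\qquad
\Phi_D(p)=\frac1{\sqrt{\mathcal N_D}}\sum_{u\in\Lambda_D\cap N\mathcal B_D}\eta_D(u)e^{ip\cdot u}. \tag{10}
$$

## IV. Results

### A. The resonance spectrum

**Result 1.** *For all lattices, twists, $a,\sigma>0$ and real $\Omega$,*

$$
L_{AB}:=\lim_{N\to\infty}L^N_{AB}=\frac{\kappa}{\sqrt{V_AV_B}}\sum_{p\in S_A\cap S_B}G(p). \tag{11}
$$

The proof is in Appendix B. Taking $A=B$ gives the ordinary response $P_D=V_D^{-1}\sum_{p\in S_D}G(p)$.

Consider the setting of Ref. [6], namely untwisted cylinders with the standard cutoff. Put $\gamma=l_B/l_A$. When $\gamma$ is rational, write $l_D=n_D\ell$ with $n_A,n_B$ coprime. Subscripts $>$ and $<$ denote the larger and smaller member of a pair. Then $S_A\cap S_B=(2\pi/\ell)\mathbb Z$ for rational $\gamma$, and $S_A\cap S_B=\{0\}$ otherwise. Since $\kappa/\sqrt{l_Al_B}=1/l_>$,

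$$
L_{AB}=\begin{cases}
\dfrac{G(0)}{l_>}+\dfrac{2}{l_>}\displaystyle\sum_{j\ge1}G\!\left(\frac{2\pi j}{\ell}\right)=\dfrac{P[\ell]}{n_>}, & \gamma\in\mathbb Q,\\[3ex]
\dfrac{G(0)}{l_>}, & \gamma\notin\mathbb Q.
\end{cases} \tag{12}
$$

Here $P[\ell]$ is the response on a single cylinder of circumference $\ell$.

Every rational ratio therefore carries a peak of strictly positive height above a continuous background. At fixed $l_A$ the height is $O(e^{-4\pi n_A/al_A})$. Along any sequence of distinct rationals approaching a given ratio, $n_A\to\infty$ and the heights tend to zero. Hence **$L_{AB}$ and $P_E^{(\pm)}$ are discontinuous at every rational ratio and continuous at every irrational one.**

For $m=0$, the background is generated by the rate $F(\omega,0)=1/[2(e^{\beta\omega}+1)]$. This is the Fermi–Dirac form that Takagi found for a scalar in 2+1 dimensions [12]. If both fields are twisted, Eq. (11) shows that the background vanishes and that peaks occur exactly when $n_A$ and $n_B$ are both odd.

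The truncated sums are continuous in $\gamma$, as Ref. [6] observed, and their line shape can be computed. For untwisted fields, fix $l_A$ and set $\gamma=(n_B/n_A)(1+\xi/N)$. Appendix B gives

$$
\lim_{N\to\infty}L^N_{AB}=\frac{G(0)}{l_>}+\frac2{l_>}\sum_{j\ge1}G\!\left(\frac{2\pi j}{\ell}\right)\frac{\sin(2\pi jn_<\xi)}{2\pi jn_<\xi}. \tag{13}
$$

The second term is at most $1/(2\pi n_<|\xi|)$ times the peak height in magnitude, for every $\sigma$. The peaks thus have width of order $1/N$. A finite observation time changes their heights but does not broaden them.

### B. Independence of the image construction

**Result 2.** *Every covariant prescription has*

$$
L_{AB}=\sum_\mu c_\mu G_\mu,\qquad |c_\mu|\le\sqrt{w_A(\mu)w_B(\mu)}, \tag{14}
$$

*with coefficients independent of the detector. Consequently*

$$
|L_{AB}|\le L_{\max}:=\sum_\mu\sqrt{w_A(\mu)w_B(\mu)}\;G_\mu .
$$

*A single covariant prescription attains this bound for all $a$, $\sigma$ and $\Omega$.*

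The proof, in Appendix C, adapts the Källén–Lehmann argument [13] to two spacetimes. Interference requires a Kaluza–Klein mass common to both branches. For cylinders, the image sum with $\kappa=1$ attains the bound.

Untwisted cylinders with irrational $\gamma$ share only the zero mode. In any covariant prescription, the contribution of the other modes therefore vanishes on a dense set, and it is discontinuous wherever it is nonzero. In particular, suppose a family of prescriptions reduces to a single spacetime at $\gamma=1$, so that $L_{AB}=P_A$ there. Then $L_{AB}$ jumps at $\gamma=1$ by at least $P_A-G(0)/l_A>0$.

The truncated fields avoid this conclusion because they do not satisfy Eq. (2) exactly. One can also avoid it by giving up translation invariance. Appendix C constructs a prescription that is invariant under the detector's boost and has a continuous $L_{AB}$. A shared horizon alone thus does not force resonances.

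### C. Large acceleration and the role of area

Let $\mathcal V_{\max}=L_{\max}/\sqrt{P_AP_B}$ be the largest visibility that covariance allows.

**Result 3.** *Take untwisted fields and let $a\to\infty$ with the other parameters fixed. Then $P_D\sim\sqrt\pi\,\sigma a/4\pi^2$, and the following hold.*

*(a) For cylinders with the standard cutoff, the background tends to $\sqrt\pi\,\sigma/4l_>$, and*

$$
\mathcal V\longrightarrow\begin{cases}1/\max(n_A,n_B),&\gamma\in\mathbb Q,\\ 0,&\gamma\notin\mathbb Q.\end{cases} \tag{15}
$$

*(b) For tori, $\liminf\mathcal V_{\max}>0$ if some flat torus covers both by local isometries. Otherwise $\mathcal V_{\max}\to0$.*

The proof is in Appendix D. Part (a) quantifies the enhancement seen in Ref. [6]: each peak grows linearly in $a$ while the background saturates. For $\gamma\le1$, the limit (15) is Thomae's function.

Part (b) answers the question about two compact directions for all covariant prescriptions at once. The area of a common cover is an integer multiple of both $V_A$ and $V_B$. Persistent visibility therefore **requires a rational ratio of the areas of the two Rindler horizons**.

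A rational ratio is not sufficient. Two square tori have a common cover exactly when $V_B/V_A$ is a sum of two rational squares. Area ratios 2 and 5 thus permit persistent visibility, while area ratio 3 does not. Even equal areas can fail, as they do for the unit square and the rectangle with sides $2^{1/4}$ and $2^{-1/4}$.

### D. Detailed balance at finite time

**Result 4.** *For every covariant prescription, and for the image sums at every cutoff,*

$$
P_E^{(\pm)}(\delta+\Omega)=e^{-2\pi\Omega/a}\,P_E^{(\pm)}(\delta-\Omega),\qquad \delta=\frac{\pi}{2a\sigma^2}, \tag{16}
$$

*for all $\Omega$ and all $\sigma>0$. The arguments denote the energy gap.*

To prove this, evaluate Eq. (8) at gap $\delta+\Omega$ and use $2\sigma^2\delta=\beta/2$:

$$
G(p)\big|_{\delta+\Omega}=\sigma^2e^{-\sigma^2\delta^2-\beta\Omega/2}\int d\omega\,e^{-\sigma^2(\omega-\Omega)^2}\left[e^{\beta\omega/2}F(\omega,p)\right].
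$$

The bracket is even in $\omega$ by Eq. (A1), so the integral is even in $\Omega$. Each $G(p)$ therefore obeys Eq. (16). By Eqs. (10) and (14), $P_E^{(\pm)}$ is a linear combination of these functions with coefficients independent of the gap, which completes the proof.

The usual condition follows at long times. Appendix A shows that

$$
P_E^{(\pm)}(\Omega)/P_E^{(\pm)}(-\Omega)=e^{-\beta\Omega}+O(\sigma^{-2})
$$

at fixed $\Omega$, whenever the limiting transition rate is nonzero. For cylinders, that rate is nonzero unless $P_E^{(\pm)}$ vanishes identically.

This proves the numerical observation of Ref. [6] for both control outcomes. It is consistent with the role of a shared horizon identified by Foo and Zych [14]. The unshifted condition is generally approached nonuniformly in the gap [15], whereas Eq. (16) has no error term. A related Gaussian shift is used to obtain exact detailed balance in quantum Gibbs sampling [16].

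### E. Black holes in 3+1 dimensions

With unit anti-de Sitter radius, the toroidal black hole [17] has the metric

$$
ds^2=f\,dT^2-f^{-1}dr^2-r^2d\theta^2,\qquad f=r^2-r_D^3/r,\qquad \theta\in\mathbb R^2/\Lambda .
$$

At fixed $\Lambda$, its mass is $M_D\propto r_D^3$ and its horizon area is $\mathcal A_D\propto r_D^2$. The substitution $\zeta=r_D/r$, $t=r_DT$, $z=r_D\theta$ gives

$$
ds^2=\zeta^{-2}\left(h\,dt^2-h^{-1}d\zeta^2-dz^2\right),\qquad h=1-\zeta^3. \tag{17}
$$

Black holes of different masses are therefore quotients of one black brane by the lattices $\Lambda_D=r_D\Lambda$, and $V_D=\mathcal A_D$.

We apply Eq. (3) to an untwisted, massless, minimally coupled field in the Hartle–Hawking state of the brane. We keep equal numbers of images, so $\mathcal B_D=r_D\mathcal B$. The detector is static at the same $\zeta_0\in(0,1)$ in both branches. As in the flat problem, it then has the same proper acceleration and local temperature in each. The inverse temperature is $\beta=4\pi\sqrt{h(\zeta_0)}/(3\zeta_0)$.

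**Result 5.** *Equation (11) holds for these black holes, with a continuous, strictly positive and exponentially decreasing $G$. Writing $r_D=n_Dr_*$ with coprime $n_A,n_B$ when $r_B/r_A$ is rational,*

$$
L_{AB}=\begin{cases}P[r_*]/n_>^2\;>\;G(0)/\mathcal A_>,& r_B/r_A\in\mathbb Q,\\ G(0)/\mathcal A_>,& r_B/r_A\notin\mathbb Q.\end{cases} \tag{18}
$$

*Here $P[r_*]$ is the response at $\zeta_0$ outside a single black hole of radius $r_*$. Equation (16) holds with $2\pi/a$ replaced by $\beta$ and $\delta=\beta/4\sigma^2$.*

The proof, in Appendix E, does not require solving the radial equation. Resonances occur exactly when $M_B/M_A$ is the cube of a rational, or equivalently when $\mathcal A_B/\mathcal A_A$ is the square of one.

For an evenly spaced area spectrum $\mathcal A=j\mathcal A_0$ [4], two levels resonate only if $j_Aj_B$ is a perfect square. Adjacent levels never do. The agreement between resonances and area levels found for BTZ black holes [3], whose horizon is one-dimensional, thus does not carry over to this model.

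### F. Wave packets and finite coupling

Finally, we relax two idealizations for untwisted cylinders with the standard cutoff.

**Result 6.**

*(a) Let the control be in a normalized state $|\Psi\rangle$ whose length distribution $\varpi$ is supported in a compact subset of $(0,\infty)$. As $N\to\infty$, the probability of a transition together with the outcome $|\Psi\rangle$ tends to*

$$
\lambda^2\iint d\varpi(l_A)\,d\varpi(l_B)\,L_{AB}.
$$

*This exceeds the zero-mode contribution if and only if some single length has nonzero probability.*

*(b) Average the field in Eq. (5) over proper time with a Gaussian of any width $\epsilon>0$. Then the transition probabilities, summed to all orders in $\lambda$, converge as $N\to\infty$ for every real $\lambda$. For all but countably many $\lambda$, the limits are discontinuous at precisely the rational values of $\gamma$.*

The proof is in Appendix F. By part (a), resonances disappear from such wave packets if the length has purely continuous spectrum. Within this model they signal normalizable length eigenstates. By part (b), the discontinuities are not a product of leading-order perturbation theory.

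## V. Conclusion

The resonances of an accelerated detector in superposed flat spacetimes are coincidences of Kaluza–Klein masses. We have found their heights in closed form and shown that their width vanishes with the image cutoff. This establishes, for accelerated detectors, the kind of discontinuity proposed in Ref. [5], and it explains the continuous curves of Ref. [6]. The enhancement by acceleration and the detailed balance observed in Ref. [6] are both proved, the latter in a form that is exact at finite time.

The relation to area quantization is limited. For flat tori, persistent visibility implies a rational area ratio but also constrains the shapes. For toroidal black holes, the image construction selects only square area ratios.

Our independence of prescription applies to flat quotients. The black hole result assumes the image construction and the same value of $r/r_D$ in both branches. As in the earlier work, we neglect backreaction and assume that the control can be measured coherently. A dynamical model of that measurement would be needed to determine the coefficients $c_\mu$, or to show that the measurement breaks translation invariance.

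## Appendix A: Single-mode response

On the accelerated worldline,

$$
W_\mu(s)=\Delta_d\!\left(\mu,\frac{2i}{a}\sinh\frac{a(s-i0)}{2}\right).
$$

For $-\beta<\mathrm{Im}\,s<0$ the second argument has positive real part. Thus $W_\mu$ is analytic in this strip and decays exponentially along it. Moving the contour to $\mathrm{Im}\,s=-\beta/2$ gives

$$
F(\omega,p)=e^{-\beta\omega/2}\int ds\,\cos(\omega s)\,\Delta_d(\mu_p,\rho(s)). \tag{A1}
$$

Inserting this in Eq. (8) and doing the Gaussian integral yields Eq. (9). Since $\rho\ge2/a$ and $\rho$ grows exponentially, $F$ is continuous in $p$ and

$$
|F(\omega,p)|\le C\,e^{-\beta\omega/2}e^{-2|p|/a}. \tag{A2}
$$

For $d=2$, the identity $K_{i\nu}(y)^2=2\int_0^\infty K_0(2y\cosh t)\cos(2\nu t)\,dt$ [18] gives the familiar Rindler rate [12],

$$
F(\omega,p)=\frac{e^{-\beta\omega/2}}{\pi a}\,K_{i\omega/a}(\mu_p/a)^2. \tag{A3}
$$

This is nonnegative, and positive near $\omega=0$. For $d=3$, replace $\mu_p$ by $(\mu_p^2+q^2)^{1/2}$ and integrate with $dq/2\pi$. The result is positive for every $\omega$. Hence $G>0$ in both cases. For $d=3$ and $\mu_p=0$, Eq. (A1) gives $e^{-\beta\omega/2}/[4\cosh(\beta\omega/2)]$, which is the Fermi–Dirac form quoted in Sec. IV A.

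For the long-time limit, note that $4P_E^{(\pm)}/\lambda^2$ is a superposition of the $G(p)$ with nonnegative weights. These are $|\Phi_A\pm\Phi_B|^2$ at finite cutoff and $w_A+w_B\pm2\,\mathrm{Re}\,c_\mu$ for a covariant prescription. The same superposition of the $\Delta_d(\mu_p,\rho(s))$ is bounded and decays exponentially in $|s|$. Moreover,

$$
\left|e^{-s^2/4\sigma^2}\cos[(\Omega-\delta)s]-\cos\Omega s\right|\le\frac{s^2+\beta|s|}{4\sigma^2}.
$$

By Eqs. (9) and (A1), $4P_E^{(\pm)}/(\lambda^2\sqrt\pi\sigma)$ therefore equals the corresponding superposition of the $F(\Omega,p)$, up to $O(\sigma^{-2})$. The statements in Sec. IV D follow from $F(\Omega,p)=e^{-\beta\Omega}F(-\Omega,p)$ and the positivity just shown.

## Appendix B: Limit of the image sums

Let $I_N[g]$ denote the integral (10) with $G$ replaced by $g$. We prove Eq. (11) for **every continuous, exponentially decreasing function $g$**, since later appendices need this generality.

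*Uniform bound.* The function $|\Phi_D|^2$ is periodic under the reciprocal lattice and has mean one. Summing cell by cell shows that $\int d^kp\,(1+|p|)^{-k-1}|\Phi_D|^2$ is bounded independently of $N$. The Cauchy–Schwarz inequality then gives

$$
|I_N[g]|\le C\|g\|_*,\qquad \|g\|_*=\sup_p\,(1+|p|)^{k+1}|g(p)|, \tag{B1}
$$

with $C$ locally uniform in the lattices. The right side of Eq. (11) obeys a bound of the same form. Since $g$ is a $\|\cdot\|_*$-limit of smooth compactly supported functions, we may assume that

$$
K(z)=\int\frac{d^kp}{(2\pi)^k}\,g(p)e^{ip\cdot z}\quad\text{satisfies}\quad |K(z)|\le C(1+|z|)^{-k-1}. \tag{B2}
$$

*Boundary terms.* In position space,

$$
I_N[g]=\frac1{\sqrt{\mathcal N_A\mathcal N_B}}\sum_{u\in\Lambda_A\cap N\mathcal B_A}\eta_A(u)\sum_{v\in\Lambda_B\cap N\mathcal B_B}\eta_B(v)K(u-v).
$$

If $u\in N\mathcal B_B$, extend the inner sum to all of $\Lambda_B$. Otherwise discard it. Every term added or removed has $|u-v|\ge r(u)$, where $r(u)$ is the distance from $u$ to the boundary of $N\mathcal B_B$. By Eq. (B2), the error for this $u$ is at most $C/(1+r(u))$.

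Each unit interval of $r$ contains $O(N^{k-1})$ of the points $u$, and $r=O(N)$. Since $\mathcal N_D\sim N^k|\mathcal B_D|/V_D$, the total normalized error is $O(N^{-1}\log N)$.

*Poisson summation.* The decay of $g$ and $K$ justifies

$$
\sum_{v\in\Lambda_B}\eta_B(v)K(u-v)=\frac1{V_B}\sum_{p\in S_B}g(p)e^{ip\cdot u}.
$$

Consequently,

$$
I_N[g]=\frac1{V_B}\sum_{p\in S_B}g(p)J_N(p)+O\!\left(\frac{\log N}{N}\right), \tag{B3}
$$

where

$$
J_N(p)=\frac1{\sqrt{\mathcal N_A\mathcal N_B}}\sum_{u\in\Lambda_A\cap N(\mathcal B_A\cap\mathcal B_B)}\eta_A(u)e^{ip\cdot u}.
$$

If $p\in S_A$, every summand is one and $J_N\to\kappa\sqrt{V_B/V_A}$. If $p\notin S_A$, the summand is a character that is nontrivial on some basis vector of $\Lambda_A$. By convexity, each lattice line in that direction contributes a geometric sum, which is bounded independently of $N$. There are $O(N^{k-1})$ such lines, so $J_N\to0$. Since $J_N$ is uniformly bounded, dominated convergence proves Eq. (11).

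*Line shape.* For cylinders, $G$ itself satisfies Eq. (B2). Indeed, the Fourier transform in $p$ replaces $\Delta_3(\mu_p,\rho)$ in Eq. (9) by

$$
\Delta_4\big(m,\sqrt{\rho^2+z^2}\big)\le\frac1{4\pi^2(\rho^2+z^2)}.
$$

Thus Eq. (B3) holds for $G$, locally uniformly in the lengths. For the standard cutoff and $l_B\ge l_A$,

$$
J_N\!\left(\frac{2\pi j'}{l_B}\right)=\frac1{2N+1}\sum_{|n|\le N}e^{2\pi i j'n/\gamma}.
$$

Set $\gamma=(n_B/n_A)(1+\xi/N)$. If $n_B$ does not divide $j'$, this tends to zero. If $j'=jn_B$, it is a Riemann sum with limit $\frac12\int_{-1}^1e^{-2\pi ijn_A\xi y}\,dy$. Dominated convergence gives Eq. (13). The case $l_B<l_A$ follows by exchanging the branches.

## Appendix C: Covariant cross-correlators

*Classification.* The matrix $W_{DD'}$ is translation invariant. It is of positive type because it consists of Hilbert space inner products. The Bochner–Schwartz theorem [13] states that a distribution of positive type is the Fourier transform of a positive tempered measure. Applying it to linear combinations of the two fields and polarizing, we obtain measures $\nu_{DD'}$ such that, on bounded Borel sets,

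$$
|\nu_{AB}(E)|^2\le\nu_{AA}(E)\,\nu_{BB}(E). \tag{C1}
$$

By Eq. (2), $\nu_{DD}=\sum_\mu w_D(\mu)\nu_\mu$, where $\nu_\mu$ is the invariant measure on the forward mass shell. Equation (C1) confines $\nu_{AB}$ to the shells common to both branches. On each, it has a density with respect to $\nu_\mu$ bounded by $\sqrt{w_Aw_B}$.

This density is Lorentz invariant. The connected Lorentz group acts transitively on each shell, including the massless shell in $d=3$ once its apex, a null set, is removed. The density is therefore almost everywhere a constant $c_\mu$, and $W_{AB}=\sum_\mu c_\mu W_\mu$. On the worldline this sum converges locally uniformly in the strip of Appendix A, and inserting it in Eq. (7) gives Eq. (14).

*Sharpness.* Expand each field as $\hat\psi_D=\sum_{\mu,i}e_{D\mu i}(z)\,\hat\varphi_{D\mu i}(X)$. The $e_{D\mu i}$ are real orthonormal eigenfunctions on the compact space, and the $\hat\varphi_{D\mu i}$ are independent free fields of mass $\mu$. We have $\sum_ie_{D\mu i}(0)^2=w_D(\mu)$. An orthogonal change of basis therefore makes $e_{D\mu1}(0)=\sqrt{w_D(\mu)}$, with the other eigenfunctions vanishing at the origin.

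For each common mass, take $\hat\varphi_{A\mu1}=\hat\varphi_{B\mu1}$, and take all remaining fields independent. This prescription is covariant and has $c_\mu=\sqrt{w_Aw_B}$.

*Boost invariance alone.* For cylinders, let $F_D(\omega)=l_D^{-1}\sum_{p\in S_D}F(\omega,p)$, which is strictly positive. Consider the map

$$
\int d\tau\,f(\tau)\hat\psi_D(\tau)|0\rangle\;\longmapsto\;\sqrt{F_D(\omega)}\int d\tau\,f(\tau)e^{-i\omega\tau}.
$$

It identifies a boost-invariant subspace of each one-particle space unitarily with $L^2(\mathbb R,d\omega/2\pi)$, and boosts act there in the same way for both branches. Identify these two subspaces, keep their complements orthogonal, and form the Fock space. The resulting fields have the correct vacuum correlators in each branch and a boost-invariant cross-correlator, with

$$
L_{AB}=\sigma^2\int d\omega\,e^{-\sigma^2(\omega-\Omega)^2}\sqrt{F_A(\omega)F_B(\omega)}.
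$$

By Eq. (A2), this is continuous in both lengths. It equals $P_A$ when the branches coincide.

## Appendix D: Large acceleration

### 1. Mode sums

Substituting $s=2t/a$ in Eq. (9) gives $G(p)=a^{1-k}g_a(\mu_p/a)$. As $a\to\infty$,

$$
g_a(y)\to g(y)=2\sqrt\pi\,\sigma\int dt\,\Delta_d(y,2\cosh t)
$$

locally uniformly for $y>0$, and $0<g_a\le2g$ for large $a$. The function $g$ is decreasing, decays exponentially, and grows at most as $\log^2y$ at the origin.

Let $S$ be a full-rank momentum lattice of cell volume $(2\pi)^k/V$. The regions $|p|<\varepsilon a$ and $|p|>a/\varepsilon$ contribute to $\limsup_{a\to\infty}a^{-1}\sum_SG$ an amount that vanishes with $\varepsilon$. The rest is a Riemann sum, so

$$
\frac1{aV}\sum_{p\in S}G(p)\to\int\frac{d^kq}{(2\pi)^k}\,g(|q|)=2\sqrt\pi\,\sigma\int\frac{dt}{16\pi^2\cosh^2t}=\frac{\sqrt\pi\,\sigma}{4\pi^2}. \tag{D1}
$$

The same splitting shows that $\sum_{p\in E}G(p)=o(a)$ for any subset $E\subset S$ of density zero. For $k=1$, dominated convergence gives $G(0)\to g(0)=\sqrt\pi\sigma/4$. Together with Eq. (12), this proves the asymptotics of $P_D$ and part (a).

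Suppose two tori have a common cover. Then $S=S_A\cap OS_B$ has full rank for some orthogonal map $O$. Hence $L_{\max}\ge(V_AV_B)^{-1/2}\sum_SG$, and Eq. (D1) gives $\liminf\mathcal V_{\max}>0$.

For the converse, let $E\subset S_A$ consist of the momenta whose length also occurs in $S_B$. By the Cauchy–Schwarz inequality,

$$
\mathcal V_{\max}^2\le\frac{\sum_{p\in E}G(p)}{\sum_{p\in S_A}G(p)}.
$$

This tends to zero if $E$ has density zero. It remains to show that positive upper density implies a common cover.

### 2. Tori with many common masses

In lattice coordinates, the squared momenta are positive definite real binary quadratic forms $Q_A$ and $Q_B$.

**Lemma.** *If $E=\{u\in\mathbb Z^2:Q_A(u)\in Q_B(\mathbb Z^2)\}$ has positive upper density, then $Q_A=Q_B\circ T$ for some $T\in GL_2(\mathbb Q)$.*

*Case 1: $Q_B$ is proportional to a rational form.* Rescale both forms so that $Q_B$ is rational. Write $Q_A=A_0+\sum_{i\ge1}\alpha_iA_i$, with rational forms $A_i$ and with $1,\alpha_1,\alpha_2,\dots$ linearly independent over $\mathbb Q$. Each $A_i$ with $i\ge1$ vanishes on $E$. A nonzero form vanishes on at most two lines, so these forms are zero. After another rescaling, $Q_A$ and $Q_B$ are integral, with negative discriminants $d_A$ and $d_B$.

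Suppose $d_Ad_B$ is not a square. We use a classical sieve argument. Consider the primes $q\ge5$ modulo which $d_A$ is a nonzero square and $d_B$ is a nonsquare. By quadratic reciprocity and Dirichlet's theorem, $\sum1/q$ over these primes diverges.

For such a prime, $q\mid Q_B(v)$ forces $v\equiv0\pmod q$, and so $q^2\mid Q_B(v)$. On the other hand, $Q_A$ has $2(q-1)$ nonzero zeros modulo $q$, all with nonzero gradient. A fraction $2(q-1)^2/q^3\ge1/q$ of the classes $u$ modulo $q^2$ therefore have $Q_A(u)$ divisible by $q$ but not by $q^2$. None of these classes meets $E$.

By the Chinese remainder theorem, the upper density of $E$ is at most $\prod(1-1/q)$ over any finite set of these primes. That product can be made arbitrarily small, which is a contradiction.

The two determinants thus agree up to a rational square. The forms also represent a common value $c\ne0$. Completing the square shows that each is rationally equivalent to $c\,y_1^2+(\det Q_A/c)\,y_2^2$, which proves this case.

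*Case 2: $Q_B$ is not proportional to a rational form.* Write $Q_A=\sum_i\alpha_iA_i$ and $Q_B=\sum_i\alpha_iB_i$, with rational forms $A_i,B_i$ and real numbers $\alpha_i$ linearly independent over $\mathbb Q$. Let $Y$ be the affine variety defined by $A_i(u)=B_i(v)$ for all $i$. Every $u\in E$ lifts to a rational point of $Y$.

The rational span of the $B_i$ has dimension at least two. It contains a positive definite form $B$, obtained by approximating the $\alpha_i$ by rationals. Choose $B'$ in this span not proportional to $B$. The complex zeros of $B$ form two conjugate lines, and a real form vanishing on one of them is proportional to $B$. Hence $B$ and $B'$ have no common complex zero except the origin.

It follows that $v_1$ and $v_2$ are integral over $\mathbb Q[B,B']$. On $Y$ they are therefore integral over $\mathbb Q[u_1,u_2]$, so the projection of $Y$ to the $u$-plane is finite.

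We now use Cohen's quantitative form of Hilbert's irreducibility theorem [19]. It states that if a morphism $Y\to\mathbb A^n$ over $\mathbb Q$ has finite generic fiber and no rational section over $\mathbb Q$, then the image of $Y(\mathbb Q)$ contains $O(R^{n-1/2}\log R)$ integer points of size at most $R$.

Since $E$ has positive upper density, a rational section $v=T(u)$ exists. Its components are rational functions integral over $\mathbb Q[u_1,u_2]$, so they are polynomials. The identity $Q_B(T(u))=Q_A(u)$ gives $|T(u)|\le C|u|$ on $\mathbb R^2$, so $T$ is linear. It is invertible because $Q_A$ is definite. This proves the lemma.

The map $T$ defines an isometry $O$ carrying the rational span of $S_A$ onto that of $S_B$. Passing to dual lattices, $O\Lambda_A\cap\Lambda_B$ has finite index in both $O\Lambda_A$ and $\Lambda_B$. Its quotient torus is a common cover, which completes part (b).

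For square tori, the condition $Q_A=Q_B\circ T$ reads $T^{\mathsf T}T=(V_B/V_A)\mathbb 1$. It has a rational solution exactly when $V_B/V_A$ is a sum of two rational squares.

## Appendix E: The toroidal black hole

Define $x=\int_0^\zeta d\zeta'/h\in(0,\infty)$. In the metric (17), the modes $\zeta\,u_{\nu p}(x)\,e^{-i\nu t+ip\cdot z}$ satisfy

$$
-u''+U_pu=\nu^2u,\qquad U_p=h\left(p^2+2\zeta^{-2}+\zeta\right). \tag{E1}
$$

The potential is positive, equals $2/x^2+O(1)$ near $x=0$, and decays exponentially at infinity. For $\nu>0$, take the real solution with $u=O(x^2)$ at the boundary and $u\sim\sqrt{2/\pi}\,\sin(\nu x+\vartheta)$ at the horizon. The Volterra equations for the regular and asymptotically free solutions show that $u_{\nu p}(x)^2$ is continuous in $p$.

Let $x_0=x(\zeta_0)$ and $\alpha=d\tau/dt=\sqrt{h(\zeta_0)}/\zeta_0$. The exterior Hartle–Hawking state is thermal at inverse temperature $4\pi/3$ with respect to $t$. Its mode sum gives Eqs. (8) and (10) with

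$$
F(\omega,p)=\frac{\pi\zeta_0^2\,u_{\nu p}(x_0)^2}{\omega\,(e^{\beta\omega}-1)},\qquad \nu=\alpha|\omega|. \tag{E2}
$$

Since $e^{\beta\omega/2}F$ is even in $\omega$, the proof of Result 4 applies. To use Appendix B we need bounds on $u_{\nu p}(x_0)$.

*A sum rule.* The quantity $\mathcal E=u'^2+(\nu^2-U_p)u^2$ obeys $\mathcal E'=-U_p'u^2$. It vanishes at $x=0$ and tends to $2\nu^2/\pi$ at infinity. Thus

$$
\int_0^\infty(-U_p')\,u^2\,dx=\frac{2\nu^2}{\pi}.
$$

Both $h$ and $2\zeta^{-2}+\zeta$ are positive with negative derivative on $(0,1)$, so $-U_p'\ge-U_0'>0$. On $I=[x_0/2,3x_0/2]$ we conclude that

$$
\int_Iu^2\,dx\le C\nu^2, \tag{E3}
$$

with $C$ independent of $\nu$ and $p$. The Sobolev inequality $\sup_I|u|\le C(\|u\|_{L^2(I)}+\|u''\|_{L^2(I)})$ and Eq. (E1) then give

$$
u(x_0)^2\le C\nu^2(1+p^2+\nu^2)^2. \tag{E4}
$$

*Decay in $p$.* Let $b^2=\min_Ih$ and suppose $\nu^2\le b^2p^2/2$. On $I$ we then have

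$$
(u^2)''\ge2(U_p-\nu^2)u^2\ge b^2p^2u^2.
$$

The even function $w(y)=u(x_0+y)^2+u(x_0-y)^2$ therefore satisfies $w(y)\ge w(0)\cosh(b|p|y)$ for $0\le y\le x_0/2$. Integrating and using Eq. (E3) gives, for some $c>0$,

$$
u(x_0)^2\le C\nu^2e^{-c|p|}. \tag{E5}
$$

The factor $\nu^2$ in these bounds cancels the double zero of the denominator in Eq. (E2). Equation (E4) and dominated convergence show that $G$ is continuous. Using Eq. (E5) for $\nu^2\le b^2p^2/2$, and Eq. (E4) with the Gaussian in Eq. (8) otherwise, shows that $G$ decays exponentially.

If $\nu^2<U_p(x_0)$, then $u''$ has the sign of $u$ on $(0,x_0]$. The regular solution cannot return to zero there, so $u(x_0)\ne0$. Hence $G(p)>0$ for every $p$.

Appendix B now gives Eq. (11), with $\kappa/\sqrt{V_AV_B}=1/\mathcal A_>$. We have $S_D=r_D^{-1}\Lambda^*$, where $\Lambda^*$ is the reciprocal lattice of $\Lambda$. Parallel vectors of a lattice have a rational ratio, so $S_A\cap S_B=\{0\}$ when $r_B/r_A$ is irrational. In the rational case, coprimality gives $S_A\cap S_B=r_*^{-1}\Lambda^*$. This proves Eq. (18).

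## Appendix F: Wave packets and the Dyson series

*Wave packets.* Projecting the first-order amplitude onto $|\Psi\rangle$ replaces the field by $\int d\varpi(l)\,\hat\psi_l^N$. The probability is therefore $\lambda^2\iint d\varpi\,d\varpi\,L^N_{AB}$, and Eq. (B1) allows the limit to pass through the integral.

By Eq. (12), the excess over the zero-mode term is positive on $\{l_B/l_A\in\mathbb Q\}$ and zero elsewhere. If $\varpi$ has no atoms, each countable set $l_A\mathbb Q$ is null, and the excess integrates to zero. If $\varpi$ has an atom at $l$, the point $(l,l)$ contributes a positive amount.

*Finite coupling.* Gaussian averaging multiplies $F$ by $e^{-\epsilon^2\omega^2}$. Each two-point function at time separation $s$ is then $I_N[g_s]$ for the appropriate pair of branches, where

$$
g_s(p)=\int\frac{d\omega}{2\pi}\,e^{-\epsilon^2\omega^2+i\omega s}F(\omega,p).
$$

By Eq. (A2), $g_s$ is continuous and exponentially decreasing in $p$, uniformly in $s$. Appendix B shows that these two-point functions converge as $N\to\infty$. It also bounds them by a constant $C_0$, independent of $N$ and $s$ and locally uniform in the lengths.

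By Wick's theorem, the $n$th Dyson term applied to $|0\rangle|g\rangle$ has norm at most

$$
\frac{(|\lambda|\,\|\chi\|_1)^n}{n!}\sqrt{(2n-1)!!\;C_0^n}\;\le\;\frac{\big(|\lambda|\,\|\chi\|_1\sqrt{2C_0}\big)^n}{\sqrt{n!}}.
$$

This is summable for every $\lambda$. The probabilities are thus entire power series in $\lambda$, and limits in $N$ or $\gamma$ can be taken term by term. In particular, they converge as $N\to\infty$.

Define $P^{(\pm)}_{\rm bg}$ by replacing every contraction between $A$ and $B$ in the limiting series by its zero-mode part $g_s(0)/l_>$. This function is continuous in $\gamma$ and equals $P_E^{(\pm)}$ at irrational $\gamma$. The omitted part of each contraction tends to zero, uniformly in $s$, as $n_A\to\infty$. Hence $P_E^{(\pm)}$ is continuous at every irrational ratio.

At a rational ratio, $P_E^{(\pm)}-P_{\rm bg}^{(\pm)}$ is an entire function of $\lambda$ with leading term

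$$
\pm\frac{\lambda^2}{l_>}\sum_{j\ge1}G^\epsilon\!\left(\frac{2\pi j}{\ell}\right).
$$

Here $G^\epsilon>0$ is Eq. (8) with $F$ replaced by $e^{-\epsilon^2\omega^2}F$. The difference is not identically zero, so it has only countably many zeros. Outside the union of these zero sets over all rational ratios, $P_E^{(\pm)}$ differs at every rational ratio from its limit along the irrationals. This proves Result 6.
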